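# Monotone isotropic flat galaxies are unique ground states and are stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the flat Vlasov–Poisson system we prove that every nonzero rearrangement class in $L^1\cap L^\infty$ contains, up to translation, exactly one steady state that is a nonincreasing function of the particle energy. This state is the global minimizer of the energy in its class, and the energy excess controls the squared distance to its translates. It follows that every such state is orbitally stable, quantitatively, under arbitrary planar perturbations and along global weak solutions. No growth, continuity, strict monotonicity or uniqueness hypothesis is needed.

## 1. Introduction

### Setting

The flat Vlasov–Poisson system is
$$
\partial_tf+v\cdot\nabla_xf+\nabla u_f\cdot\nabla_vf=0,\qquad u_f=I\rho_f:=|x|^{-1}*\rho_f,\qquad \rho_f=\int f\,dv, \tag{1}
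$$
with $x,v\in\mathbb R^2$. Thus $u_f$ is minus the gravitational potential. Put
$$
K(f)=\tfrac12\int|v|^2f,\qquad D(\rho,\sigma)=\int\rho\, I\sigma,\qquad D(\rho)=D(\rho,\rho),\qquad H(f)=K(f)-\tfrac12D(\rho_f).
$$
Let $\mathcal E$ be the set of nonnegative $f\in L^1\cap L^\infty(\mathbb R^4)$ with $K(f)<\infty$, and let $\|f\|_{\mathcal E}=\int(1+|v|^2)|f|$. Potentials are measured in $X=\dot H^{1/2}(\mathbb R^2)$, with the norm $\|\varphi\|^2=\frac1{2\pi}\|(-\Delta)^{1/4}\varphi\|_2^2$, so that $\|I\rho\|^2=D(\rho)$. A superscript $z$ denotes translation by $z$ in $x$. Minus the particle energy is
$$
\varepsilon_u(x,v)=u(x)-\tfrac12|v|^2 .
$$

**Definition.** A *monotone state* is a nonzero $f_0\in\mathcal E$ such that $f_0=F(\varepsilon_0)$ a.e. for some nondecreasing $F:\mathbb R\to[0,\infty)$. Here $\rho_0=\rho_{f_0}$, $u_0=I\rho_0$ and $\varepsilon_0=\varepsilon_{u_0}$.

No symmetry is assumed. A monotone state is a stationary weak solution of (1): apply the chain rule to smooth bounded approximations of $F$, keeping $u_0$ fixed.

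Let $h^*$ denote the decreasing rearrangement of $h\ge0$, a function on $(0,\infty)$. For $f\geq0$, write $f\prec h$ if $\int_Sf\le\int_0^{|S|}h^*$ for all measurable $S$. This holds when $f$ is equimeasurable with $h$, and it is preserved under weak limits of $f$.

### Previous results

Rein [1] constructed monotone states by minimizing $H+\int Q(f)$ at fixed mass, under growth conditions modelled on the polytropes $F(y)=c(y-y_0)_+^k$ with $0<k<1$. His stability statement concerns axisymmetric perturbations. It assumes uniqueness of the minimizer and the existence of a suitable flow.

The best later results I know for (1) are the following.

* Fiřt and Rein [2] removed the symmetry restriction. They allow strictly convex $Q\in C^1$ with $Q(f)\gtrsim f^{1+1/k}$ for large $f$ and $Q(f)\lesssim f^{1+1/k'}$ for small $f$, where $0<k,k'<1$. Their stability theorem is qualitative, assumes uniqueness of the minimizer, and holds while a classical solution exists.
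* Fiřt [3] treated the Kuzmin disc, where $k=2$.
* Fiřt, Rein and Seehafer [4] obtained polytropes with $0<k<2$ as minimizers under two constraints.
* Dietz [5] constructed local classical and global weak solutions.
* Uniqueness for power-law profiles follows from work of Calvez, Carrillo and Hoffmann [6] and of Chan, González, Huang, Mainini and Volzone [7].

Related models with a halo, an external density, or fluid matter are studied in [4, 8, 9].

For the non-flat system in $\mathbb R^3$, Lemou, Méhats and Raphaël [10] proved stability of continuous, compactly supported, strictly decreasing isotropic states, by showing that they are *local* minimizers among rearrangements. Local quantitative and local uniqueness results followed [11, 12]. That theory rests on Antonov's coercivity inequality, whose proof uses the local Poisson equation and does not apply to (1).

### New results

**Theorem 1 (classification).** Let $h\in L^1\cap L^\infty(\mathbb R^4)$ be nonnegative and nonzero. There is a monotone state $f_0$ equimeasurable with $h$, and it is unique up to translation in $x$. Its translates are exactly the minimizers of $H$ on $\{f\in\mathcal E: f\prec h\}$.

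For a monotone state define
$$
\omega(\theta)=\int\big[F(\varepsilon_0)-F(\varepsilon_0-\theta)\big]\,dx\,dv,\qquad 
\Omega(\delta)=\delta+\sqrt\delta+\inf_{\theta>0}\Big(\frac\delta\theta+\omega(\theta)\Big).
$$
Integration in $v$ gives $\omega(\theta)\le\int\min(\rho_0,\,2\pi\|f_0\|_\infty\theta)\,dx$. The function $\Omega$ is concave and increasing, and $\Omega(\delta)\to0=\Omega(0)$ as $\delta\to0$. If $f_0$ has compact support, then $\Omega(\delta)\le C\sqrt\delta$ for $\delta\le1$.

**Theorem 2 (global coercivity).** For every monotone state $f_0$ there is a constant $C$ with the following property. Let $0\le h\in L^1\cap L^\infty$ satisfy $\eta:=\|h^*-f_0^*\|_{3/2}\le1$, and let $f\in\mathcal E$ satisfy $f\prec h$. Then $\Gamma:=H(f)-H(f_0)+C\eta\ge0$, and for some $z\in\mathbb R^2$,
$$
\|u_f-u_0^z\|^2\le C\,\Gamma,\qquad \|f-f_0^z\|_{\mathcal E}\le\int(f-f_0)+C\,\Omega(\Gamma). \tag{2}
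$$
In particular, $H(f)-H(f_0)\ge C^{-1}\inf_z\|u_f-u_0^z\|^2$ for all $f\in\mathcal E$ with $f\prec f_0$. The exponent $2$ cannot be lowered.

An *admissible solution* with datum $h\in\mathcal E$ is a distributional solution of (1), weakly continuous in time with values in $L^2$, such that $f(0)=h$ and, for all $t$,
$$
f(t)\in\mathcal E,\qquad f(t)\prec h,\qquad H(f(t))\le H(h).
$$
Compactly supported classical solutions are admissible on their interval of existence.

**Theorem 3 (stability).** Every $h\in\mathcal E$ is the datum of a global admissible solution. Let $f_0$ be any monotone state, and suppose that $\delta:=\|h-f_0\|_{\mathcal E}+\|h-f_0\|_{3/2}\le1$. Then every admissible solution with datum $h$ satisfies
$$
\sup_{t}\ \inf_z\Big(\|f(t)-f_0^z\|_{\mathcal E}+\|u_{f(t)}-u_0^z\|\Big)\le C(f_0)\,\Omega(\delta).
$$
For compactly supported $f_0$ the right side is at most $C\sqrt\delta$.

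The existence assertion is essentially known [5]. We prove it in order to verify admissibility.

The theorems cover the states of [1, 2, 3] and the polytropes. Indeed, the states of [1, 2] are bounded: $\rho_0\in L^{3/2}$ gives $u_0\in L^6$, then $\rho_0\le C(1+u_0^2)$ gives $\rho_0\in L^3$, and so $u_0\in L^\infty$. Thus the uniqueness hypothesis of [1, 2] is not needed for stability.

The theorems also cover any flat King model, profiles with jumps or plateaus, and finite-mass states of infinite extent. By Theorem 1, the rearrangement $f_0^*$ is arbitrary. As in [1, 2, 3], perturbations stay in the plane. The constant in Theorem 2 is obtained by compactness.

### Ideas and credit

There are two new ingredients. First, a radial isotropic state is a superposition of uniform discs, and its energy is uniformly convex in their *inverse radii* (Section 4). Second, the radial part of the second variation is equivalent to its part of angular frequency two. This gives an Antonov inequality for flat discs (Section 5).

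Rearrangement by the particle energy and the functional $J$ below come from [10]. Inequality (15) is in the spirit of the tangent inequalities of [6]. We also use moving planes in integral form [13], compactness via symmetrization [14], the local-to-global scheme of [15], and a quantitative bathtub argument akin to [11]. A coincidence between frequencies zero and two is known for sloshing in a circular aperture [16].

## 2. Preliminaries

We use the following standard facts; see [17].

* $X$ embeds continuously in $L^4$ and compactly in $L^2_{\rm loc}$. The map $I:L^{4/3}\to X$ is bounded, $\langle I\rho,\varphi\rangle=\int\rho\varphi$, and $\|\nabla I\rho\|_2=2\pi\|\rho\|_2$.
* Rearrangement is a contraction in $L^p$.
* Let $\sigma^\sharp$ be the symmetric decreasing rearrangement of $\sigma\ge0$ on $\mathbb R^2$. For a radial nonincreasing kernel $k\ge0$, Riesz's inequality states that $\int\sigma\,(k*\sigma)\le\int\sigma^\sharp(k*\sigma^\sharp)$. For $k=|x|^{-1}$, equality with finite values forces $\sigma$ to be a translate of $\sigma^\sharp$ [17, Theorems 3.7 and 3.9].

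The bathtub principle in $v$ and interpolation give
$$
\|\rho_f\|_2^2\le4\pi\|f\|_\infty K(f),\qquad D(\rho)\le C\|\rho\|_1\|\rho\|_2. \tag{3}
$$

Call $u$ a *potential* if $u=I\rho$ for a nonzero $\rho\ge0$ in $L^1\cap L^{4/3}$. Then
$$
u(x)\ge \frac{c}{1+|x|},\qquad |\{u>\lambda\}|\le\frac{4\pi\|\rho\|_1^2}{\lambda^2}. \tag{4}
$$
The second bound follows from $\int_S|x-y|^{-1}dx\le2\sqrt{\pi|S|}$.

Since $v\in\mathbb R^2$, we have $\int\chi(\varepsilon_u)\,dv=2\pi\int_{-\infty}^{u(x)}\chi$ for $\chi\geq0$. Hence the level sets of $\varepsilon_u$ are null, and
$$
A_u(\lambda):=|\{\varepsilon_u>\lambda\}|=2\pi\!\int(u-\lambda)_+,\quad 
\int(\varepsilon_u-\lambda)_+=\pi\!\int(u-\lambda)_+^2,\quad 
\|(\varepsilon_u)_+\|_3^3=\frac\pi2\!\int u^4. \tag{5}
$$
By (4), $A_u(\lambda)\ge2\pi\lambda|\{u>2\lambda\}|\ge c/\lambda$ for small $\lambda>0$.

**Lemma 4.** If $\rho_n\ge0$ is tight and bounded in $L^1\cap L^2$, and $\rho_n\rightharpoonup\rho$ in $L^2$, then $D(\rho_n-\rho)\to0$.

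*Proof.* Let $D_j$ be the form with kernel $k_j=(|x|^2+j^{-2})^{-1/2}$. Since $\||x|^{-1}-k_j\|_1=2\pi/j$,
$$
|D(\sigma)-D_j(\sigma)|\le 2\pi j^{-1}\|\sigma\|_2^2. \tag{6}
$$
For fixed $j$, $D_j(\rho_n-\rho)\to0$, because $k_j$ is bounded and continuous and $\rho_n\to\rho$ narrowly. ∎

In Sections 2–6, fix a nonzero, nonnegative, nonincreasing $g\in L^1\cap L^\infty(0,\infty)$. Whenever a monotone state $f_0$ is given, $g=f_0^*$. Put
$$
M=\int g,\qquad N=\|g\|_\infty,\qquad m_s=|\{g>s\}|\quad(0<s<N).
$$
For $\psi$ on $\mathbb R^4$ with $\psi_+\in L^3$, let $\mathcal M(\psi)=\int_0^\infty g\,(\psi_+)^*$.

**Lemma 5.** If $f\prec h$, and $s\mapsto\nu_s\ge0$ is measurable, then
$$
\int\psi f\le\mathcal M(\psi)+\|h^*-g\|_{3/2}\|\psi_+\|_3,\qquad 
\mathcal M(\psi)\le\int_0^N\Big[\nu_sm_s+\int(\psi-\nu_s)_+\Big]ds .
$$

*Proof.* We have
$$
\int\psi f\le\int_0^\infty\!dy\int_{\{\psi>y\}}f\le\int_0^\infty\!dy\int_0^{|\{\psi>y\}|}h^*=\int h^*(\psi_+)^*,
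$$
and Hölder's inequality gives the first bound. For the second, write $\mathcal M(\psi)=\int_0^Nds\int_0^{m_s}(\psi_+)^*$ and use $(\psi_+)^*\le\nu_s+((\psi_+)^*-\nu_s)_+$. ∎

Set $J(u)=\frac12\|u\|^2-\mathcal M(\varepsilon_u)$. Since $H(f)=\frac12\|u_f\|^2-\int\varepsilon_{u_f}f$, Lemma 5 and (5) give, for $f\prec h$,
$$
H(f)\ge J(u_f)-C\|h^*-g\|_{3/2}\|u_f\|^{4/3},\qquad J(u)\ge\tfrac12\|u\|^2-C\|u\|^{4/3}. \tag{7}
$$

## 3. Structure of monotone states

Let $f_0$ be a monotone state. For $0<s<N$ we have, up to null sets,
$$
\{f_0>s\}=\{\varepsilon_0>\lambda_s\},\qquad \lambda_s=\inf\{y:F(y)>s\}.
$$
Since $A_{u_0}(\lambda_s)=m_s<\infty$, we get $\lambda_s>0$ and $1/\lambda_s\le C(1+m_s)$. Therefore
$$
\int_0^N\frac{ds}{\lambda_s}<\infty. \tag{8}
$$
Put $B_s=\{u_0>\lambda_s\}$, a set of positive finite measure. We have the first formula below, and we define $V$ by the second:
$$
\rho_0=2\pi\int_0^N(u_0-\lambda_s)_+\,ds,\qquad V=2\pi\int_0^N\mathbf 1_{B_s}\,ds. \tag{9}
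$$
By (4), (8) and Minkowski's inequality, $V\in L^2\cap L^\infty$.

Also $\rho_0\le2\pi Nu_0$, so $\rho_0\in L^1\cap L^4$. As $|x|^{-1}\in L^{4/3}+L^4$, the function $u_0$ is continuous and vanishes at infinity. Finally, $\nabla u_0\in L^2$, so $\nabla\rho_0=V\nabla u_0\in L^{4/3}$ and
$$
\partial_iu_0=I(V\partial_iu_0)\in X. \tag{10}
$$
In particular, $z\mapsto u_0^z$ is $C^1$ with values in $X$.

**Lemma 6.** After a translation, $u_0$ is radial and strictly decreasing.

*Proof.* Let $\Sigma_\mu=\{x_1>\mu\}$, let $x^\mu$ be the reflection of $x$ in $\partial\Sigma_\mu$, and put $d_\mu(x)=u_0(x)-u_0(x^\mu)$. For $x\in\Sigma_\mu$,
$$
d_\mu(x)=\int_{\Sigma_\mu}G_\mu(x,y)\,[\rho_0(y)-\rho_0(y^\mu)]\,dy,\qquad G_\mu(x,y)=\frac1{|x-y|}-\frac1{|x^\mu-y|}>0. \tag{11}
$$
By (9), the bracket is at most $V(y)\,d_\mu(y)_+$. With $W_\mu=\{x\in\Sigma_\mu:d_\mu>0\}$, it follows that
$$
\|d_\mu\|_{L^4(W_\mu)}\le C\|V\|_{L^2(W_\mu)}\|d_\mu\|_{L^4(W_\mu)}.
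$$
So $W_\mu$ is empty whenever $\|V\|_{L^2(W_\mu)}<1/C$, and in particular for large $\mu$.

Let $\mu_*$ be the infimum of those $\mu$ for which $W_{\mu'}=\emptyset$ for all $\mu'\ge\mu$. It is finite because $u_0$ is positive and vanishes at infinity. By continuity, $d_{\mu_*}\le0$ on $\Sigma_{\mu_*}$. By (11), either $d_{\mu_*}\equiv0$ or $d_{\mu_*}<0$ throughout $\Sigma_{\mu_*}$. In the second case $\mathbf 1_{W_\mu}\to0$ a.e. as $\mu\uparrow\mu_*$. Then $\|V\|_{L^2(W_\mu)}\to0$, contradicting the definition of $\mu_*$.

Thus in every direction $u_0$ has a line of symmetry and is nonincreasing away from it. Two distinct parallel lines of symmetry would make $u_0$ periodic, which is impossible. Translate so that $u_0$ is even in $x_1$ and in $x_2$. Then $u_0(-x)=u_0(x)$, so every line of symmetry passes through $0$. Hence $u_0$ and $\rho_0$ are radial and nonincreasing. For $\mu>0$, the bracket in (11) is nonpositive and not a.e. zero, which gives strict decrease. ∎

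From now on monotone states are centred in this way. Each $B_s$ is then a centred disc.

## 4. Convexity in the inverse radii

### Decomposition into discs

For $p>0$ let $e_p=\frac{p^2}\pi\mathbf 1_{\{|x|<1/p\}}$, and let $e_0=0$. Let $\mathcal P$ be the cone of nonnegative functions in the Hilbert space with inner product
$$
(p,q)_g=\frac1{2\pi^2}\int_0^\infty a\,g(a)\,p(a)\,q(a)\,da
$$
and norm $|\cdot|_g$. For $p\in\mathcal P$ define
$$
\rho[p]=\int_0^\infty g(a)\,e_{p(a)}\,da,\qquad \mathcal H(p)=|p|_g^2-\tfrac12D(\rho[p]).
$$

For $0\le q\le1$ we have $\|e_1-e_q\|_\infty\le1/\pi$ and $\|e_1-e_q\|_1\le4(1-q)$. Interpolation and scaling give $\|e_p-e_q\|_{4/3}\le C|p-q|^{1/2}$ for all $p,q\ge0$. Since $\int g(a)a^{-1/3}da<\infty$, Hölder's inequality yields
$$
\|\rho[p]-\rho[q]\|_{4/3}\le C|p-q|_g^{1/2}\qquad(p,q\in\mathcal P). \tag{12}
$$

Let $u$ be a potential. Then $A_u$ is a decreasing bijection from $(0,\operatorname{ess\,sup}u)$ onto $(0,\infty)$. Let $\ell$ be its inverse, and put
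$$
\tilde f_u=g(A_u(\varepsilon_u))\,\mathbf 1_{\{\varepsilon_u>0\}},\qquad S_a=\{u>\ell(a)\},\qquad p_u(a)=\sqrt{\pi/|S_a|}\in(0,\infty).
$$

**Lemma 7.** We have $\tilde f_u\in\mathcal E$, $(\tilde f_u)^*=g$ and $K(\tilde f_u)=|p_u|_g^2$. The density $\sigma_u$ of $\tilde f_u$ satisfies $\sigma_u^\sharp=\rho[p_u]$, and
$$
J(u)=H(\tilde f_u)+\tfrac12\|u-I\sigma_u\|^2. \tag{13}
$$
If $u$ is radial and nonincreasing, then $\sigma_u=\rho[p_u]$, and for every $a>0$,
$$
q=p_u(a)\ \text{ maximizes }\ \int u\,e_q-\frac{aq^2}{2\pi^2}\ \text{ over } q\ge0. \tag{14}
$$

*Proof.* The map $A_u\circ\varepsilon_u$ sends Lebesgue measure on $\{\varepsilon_u>0\}$ to Lebesgue measure on $(0,\infty)$. Hence $(\tilde f_u)^*=g$ and $\int\varepsilon_u\tilde f_u=\int g\ell=\mathcal M(\varepsilon_u)$. The kinetic energy is finite because $|v|^2\mathbf 1_{\{\varepsilon_u>0\}}\in L^3$ and $g\in L^{3/2}$. Thus $J(u)=\frac12\|u\|^2-\int u\sigma_u+K(\tilde f_u)$, which is (13).

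Substitute $a=A_u(\lambda)$, so that $da=-2\pi|S_a|\,d\lambda$. This gives
$$
\sigma_u(x)=2\pi\int_0^{u(x)}g(A_u(\lambda))\,d\lambda=\int_0^\infty g(a)\frac{\mathbf 1_{S_a}(x)}{|S_a|}\,da,
$$
$$
K(\tilde f_u)=\int_0^{\operatorname{ess\,sup}u} g(A_u(\lambda))\,A_u(\lambda)\,d\lambda=\int_0^\infty\frac{a\,g(a)}{2\pi|S_a|}\,da=|p_u|_g^2.
$$
Since $\sigma_u$ is a continuous nondecreasing function of $u$, we obtain $\sigma_u^\sharp$ by replacing $u$ with $u^\sharp$. This replaces each $S_a$ by the centred disc of equal area, so $\sigma_u^\sharp=\rho[p_u]$.

Finally, for $q>0$,
$$
a=2\pi\int(u-\ell(a))_+\ge\frac{2\pi^2}{q^2}\Big(\int u\,e_q-\ell(a)\Big).
$$
So the expression in (14) is at most $\ell(a)$, and this also holds for $q=0$. Equality holds if $S_a$ is the centred disc of radius $1/q$. ∎

### The key concavity

**Lemma 8.** The function $w(p,q)=D(e_p,e_q)$ is symmetric, homogeneous of degree one, and concave on $[0,\infty)^2$. It is $C^1$ on $(0,\infty)^2$, with $0\le\partial_1w\le2$.

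*Proof.* Symmetry, homogeneity and continuity are clear. Polar coordinates centred at $x$ give
$$
Ie_1(x)=\frac1\pi\int_0^{2\pi}\sqrt{1-|x|^2\sin^2\alpha}\,d\alpha\qquad(|x|\le1).
$$
Averaging over the smaller disc, we get $w(p,q)=p\,\gamma(p/q)$ for $0<p\le q$, where
$$
\gamma(\tau)=\frac2\pi\int_{|y|<1}\sqrt{1-\tau^2y_2^2}\,dy=\frac4\pi\int_{-1}^1\sqrt{1-y^2}\sqrt{1-\tau^2y^2}\,dy.
$$
The function $\gamma$ is $C^1$, concave and nonincreasing on $[0,1]$, with
$$
\gamma(0)=2,\qquad\gamma(1)=\frac{16}{3\pi},\qquad\gamma'(1)=-\frac8{3\pi}.
$$

Let $\beta(\tau)=w(\tau,1)$. For $\tau<1$ we have $\beta=\tau\gamma(\tau)$, so $\beta''=2\gamma'+\tau\gamma''\le0$. For $\tau>1$ we have $\beta=\gamma(1/\tau)$. This is a concave nonincreasing function of a convex function, hence concave.

The one-sided derivatives of $\beta$ at $1$ are $\gamma(1)+\gamma'(1)$ and $-\gamma'(1)$. Both equal $8/(3\pi)$. So $\beta$ is $C^1$ and concave on $[0,\infty)$, with $0\le\beta'\le2$. The claims follow from $w(p,q)=q\,\beta(p/q)$. ∎

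Since $D(\rho[p])=\iint g(a)g(b)\,w(p(a),p(b))\,da\,db$, the functional $\mathcal H$ is uniformly convex on $\mathcal P$.

**Proposition 9.** There is a monotone state $f_0$ with $f_0^*=g$.

*Proof.* By (12), the convex functional $\mathcal H$ is continuous, and $\mathcal H(p)\ge|p|_g^2-C|p|_g$. So it has a minimizer $\bar p\in\mathcal P$. Moreover $\bar p\ne0$, because $\mathcal H(\tau p)<0$ for $p\neq0$ and small $\tau>0$.

The function $u=I\rho[\bar p]$ is a radial nonincreasing potential. Multiply (14) by $g(a)$ and integrate. This shows that $p_u$ minimizes
$$
p\mapsto|p|_g^2-D(\rho[\bar p],\rho[p])+\tfrac12D(\rho[\bar p])=\mathcal H(p)+\tfrac12D(\rho[p]-\rho[\bar p]).
$$
Hence
$$
\mathcal H(p_u)+\tfrac12D(\rho[p_u]-\rho[\bar p])\le\mathcal H(\bar p)\le\mathcal H(p_u).
$$
So $\sigma_u=\rho[p_u]=\rho[\bar p]$. Thus $\tilde f_u$ generates $u$ and is a monotone state. ∎

### Every monotone state is a global minimizer

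Let $f_0$ be any centred monotone state, and let $p_0=p_{u_0}$. The functions $f_0$ and $\tilde f_{u_0}$ are equimeasurable nondecreasing functions of $\varepsilon_0$, so they coincide. Hence $\rho_0=\rho[p_0]$ and $H(f_0)=\mathcal H(p_0)=J(u_0)$.

We have $\int u_0e_q=\int g(b)\,w(q,p_0(b))\,db$. Since $\partial_1w$ is bounded, we may differentiate at the maximum in (14):
$$
\int g(b)\,\partial_1w(p_0(a),p_0(b))\,db=\frac{a\,p_0(a)}{\pi^2}.
$$
Concavity and homogeneity give, for $p',q'>0$,
$$
w(p,q)\le\partial_1w(p',q')\,p+\partial_1w(q',p')\,q, \tag{15}
$$
with equality at $(p,q)=(p',q')$. Apply this with $(p',q')=(p_0(a),p_0(b))$ and integrate against $g(a)g(b)$. We obtain $D(\rho[p])\le4(p,p_0)_g$, with equality at $p=p_0$. Therefore
$$
\mathcal H(p)\ge H(f_0)+|p-p_0|_g^2,\qquad D(\rho_0)=4K(f_0),\qquad H(f_0)=-K(f_0)<0. \tag{16}
$$

Combining (7), (13) and (16) gives the following explicit inequality.

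**Proposition 10.** If $0\neq f\in\mathcal E$, $f\prec f_0$ and $u=u_f$, then
$$
H(f)-H(f_0)\ \ge\ |p_u-p_0|_g^2+\tfrac12\big[D(\sigma_u^\sharp)-D(\sigma_u)\big]+\tfrac12\|u-I\sigma_u\|^2. \tag{17}
$$
All three terms on the right are nonnegative.

Write $\operatorname{dist}(u)=\inf_z\|u-u_0^z\|$. For $u=u_f$ the infimum is attained, since $z\mapsto\langle u,u_0^z\rangle$ is nonnegative, continuous, and vanishes at infinity.

**Lemma 11.** If $f_n\in\mathcal E$, $f_n\prec f_0$ and $H(f_n)\to H(f_0)$, then $\operatorname{dist}(u_{f_n})\to0$.

*Proof.* It suffices to prove this along a subsequence. Write $u_n=u_{f_n}$ and $\sigma_n=\sigma_{u_n}$. By (17) and (12),
$$
\sigma_n^\sharp\to\rho_0\ \text{in }L^{4/3},\qquad D(\sigma_n^\sharp)-D(\sigma_n)\to0,\qquad\|u_n-I\sigma_n\|\to0.
$$
The $\sigma_n$ have mass $M$. They are bounded in $L^2$ by (3), because $|p_{u_n}|_g$ is bounded.

Let $Z_R(\sigma)=\iint_{|x-y|<R}\sigma(x)\sigma(y)$, so that $D=\int_0^\infty Z_R\,R^{-2}dR$. By Riesz's inequality, $Z_R(\sigma_n^\sharp)-Z_R(\sigma_n)\ge0$. Hence, along a subsequence, $Z_R(\sigma_n)\to Z_R(\rho_0)$ for a.e. $R$.

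Now $Z_R(\rho_0)\to M^2$ as $R\to\infty$, and $Z_R(\sigma_n)\le M\sup_z\int_{|x-z|<R}\sigma_n$. So for each $\epsilon>0$ there is $R$ such that, for all large $n$, some disc of radius $R$ has $\sigma_n$-mass greater than $M-\epsilon$. Any two discs with mass greater than $M/2$ intersect. Thus $(\sigma_n)$ is tight after translations.

Pass to a weak $L^2$ limit $\sigma$. By Lemma 4, $D(\sigma_n-\sigma)\to0$, so $D(\sigma)=D(\rho_0)$. For any set $S$ of finite measure and the centred disc $B$ of equal area,
$$
\int_S\sigma=\lim\int_S\sigma_n\le\lim\int_B\sigma_n^\sharp=\int_B\rho_0.
$$
Hence $\int\chi\sigma^\sharp\le\int\chi\rho_0$ for every radial nonincreasing $\chi\ge0$. Taking $\chi=I\sigma^\sharp$ and $\chi=I\rho_0$, we get
$$
D(\rho_0)=D(\sigma)\le D(\sigma^\sharp)\le D(\sigma^\sharp,\rho_0)\le D(\rho_0).
$$
Equality holds throughout. Thus $D(\sigma^\sharp-\rho_0)=0$, and $\sigma$ is a translate of $\sigma^\sharp=\rho_0$. ∎

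## 5. An Antonov inequality for flat discs

For $\varphi\in X$, let $\bar\varphi_s$ be its mean over $B_s$, and put
$$
\mathcal Q(\varphi)=2\pi\int_0^N\!\!\int_{B_s}(\varphi-\bar\varphi_s)^2\,dx\,ds\ \le\ \int V\varphi^2 .
$$

**Proposition 12.** There is $\kappa\in[0,1)$ such that $\mathcal Q(\varphi)\le\kappa\|\varphi\|^2$ for all $\varphi\in X$ orthogonal to $\partial_1u_0$ and $\partial_2u_0$.

*Proof. Step 1: nonradial functions.* This is the classical Perron–Frobenius argument. The operator $T\varphi=I(V\varphi)$ on $X$ satisfies $\langle T\varphi,\psi\rangle=\int V\varphi\psi$. It is self-adjoint and nonnegative, and it commutes with $O(2)$. It is compact because $V\in L^2\cap L^\infty$.

If $\varphi$ is odd in $x_1$, then $T\varphi=\int_{\Sigma_0}G_0(\cdot,y)V(y)\varphi(y)\,dy$ on $\Sigma_0$. The function $\zeta=-\partial_1u_0$ is odd in $x_1$, nonzero, and nonnegative on $\Sigma_0$. By (10), $T\zeta=\zeta$, so $\zeta>0$ a.e. on $\Sigma_0$.

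Suppose that $\varphi\ne0$ is odd in $x_1$ and $T\varphi=\nu\varphi$ with $\nu>0$. Then on $\Sigma_0$,
$$
\nu|\varphi|\le\int_{\Sigma_0}G_0(\cdot,y)V(y)|\varphi(y)|\,dy.
$$
Multiply by $V\zeta$ and integrate. By the symmetry of $G_0$, we get $\nu\le1$. If $\nu=1$, then $V\varphi$ has one sign on $\Sigma_0$, so $\langle\varphi,\zeta\rangle=\int V\varphi\zeta\ne0$. Hence, among functions odd in $x_1$, the eigenspace for $\nu=1$ is $\mathbb R\zeta$. The same argument applies to every line through $0$.

In polar coordinates $(r,\vartheta)$, the orthogonal complement of the radial functions is the orthogonal sum of the sectors $\{b(r)\cos j\vartheta\}$ and $\{b(r)\sin j\vartheta\}$, $j\ge1$. Each sector is $T$-invariant and consists of functions odd about a fixed line. Let $Y$ be the subspace orthogonal to the radial functions and to $\partial_1u_0,\partial_2u_0$. All eigenvalues of $T|_Y$ are less than $1$. By compactness, there is $\kappa<1$ with
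$$
\int V\varphi^2\le\kappa\|\varphi\|^2\qquad(\varphi\in Y). \tag{18}
$$

*Step 2: radial functions.* Let $\varphi\in C_c^\infty$ be radial, and let $b(r)$ be its mean over $\{|x|<r\}$. Then $b'=2(\varphi-b)/r$. Differentiating in $R$ shows that
$$
\int_{|x|<R}(\varphi-b(R))^2\,dx=\int_{|x|<R}(\varphi(x)-b(|x|))^2\,dx .
$$
Therefore $\mathcal Q(\varphi)=\int V(\varphi-b)^2$.

Let $\Psi=\frac1{2\pi}\log|\cdot|*\varphi$. Then $\Delta\Psi=\varphi$ and $2\Psi'/r=b$. Hence
$$
\psi:=(\partial_1^2-\partial_2^2)\Psi=(\Psi''-\Psi'/r)\cos2\vartheta=(\varphi-b)\cos2\vartheta.
$$
This is the familiar formula for the Beurling transform of a radial function. On the Fourier side, $\hat\psi=(\xi_1^2-\xi_2^2)|\xi|^{-2}\hat\varphi$. Since $\hat\varphi$ is radial, $\|\psi\|^2=\frac12\|\varphi\|^2$. Since $\psi\in Y$, (18) gives
$$
\mathcal Q(\varphi)=2\int V\psi^2\le2\kappa\|\psi\|^2=\kappa\|\varphi\|^2.
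$$
By density, this holds for all radial $\varphi\in X$.

*Step 3.* A general $\varphi$ as in the statement is an orthogonal sum $\varphi_1+\varphi_2$, with $\varphi_1$ radial and $\varphi_2\in Y$. The function $\varphi_2$ has zero angular mean. So $\mathcal Q(\varphi)=\mathcal Q(\varphi_1)+\int V\varphi_2^2\le\kappa\|\varphi\|^2$. ∎

## 6. Proofs of Theorems 1 and 2

### Step 1: coercivity for $f\prec f_0$

We claim that, for some $c>0$,
$$
H(f)-H(f_0)\ge c\operatorname{dist}(u_f)^2\qquad(f\in\mathcal E,\ f\prec f_0). \tag{19}
$$
The left side is nonnegative by Proposition 10. If (19) fails, there are $f_n\prec f_0$, with $u_n=u_{f_n}$ and $\delta_n=\operatorname{dist}(u_n)>0$, such that
$$
\delta_n^{-2}\big(H(f_n)-H(f_0)\big)\to0. \tag{20}
$$
By (7), $(\delta_n)$ is bounded. So $H(f_n)\to H(f_0)$, and Lemma 11 gives $\delta_n\to0$.

After translating $f_n$, we may write $u_n=u_0+\delta_n\varphi_n$, with $\|\varphi_n\|=1$ and $\varphi_n\perp\partial_iu_0$. Along a subsequence, $\varphi_n\to\varphi$ weakly in $X$ and strongly in $L^2_{\rm loc}$. Proposition 12 gives $\mathcal Q(\varphi)\le\kappa$.

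Fix $L>0$. Put $c_s=\bar\varphi_s$ if $|\bar\varphi_s|\le L\lambda_s$, and $c_s=0$ otherwise. Take $n$ so large that $\delta_nL\le1/2$. Lemma 5 with $\nu_s=\lambda_s+\delta_nc_s$, together with (5), gives
$$
\mathcal M(\varepsilon_{u_n})\le\int_0^N\Big[(\lambda_s+\delta_nc_s)m_s+\pi\int\big(u_0-\lambda_s+\delta_n(\varphi_n-c_s)\big)_+^2\,dx\Big]ds.
$$
Expand using
$$
(y+y')_+^2=y_+^2+2y_+y'+2y'^2\int_0^1(1-\tau)\mathbf 1_{\{y+\tau y'>0\}}\,d\tau.
$$
The terms of order zero sum to $\int\varepsilon_0f_0=\mathcal M(\varepsilon_0)$. The first-order terms containing $c_s$ cancel, because $m_s=2\pi\int(u_0-\lambda_s)_+$. By (9), we obtain
$$
\mathcal M(\varepsilon_{u_n})\le\mathcal M(\varepsilon_0)+\delta_n\int\rho_0\varphi_n+\delta_n^2r_n,
$$
where
$$
r_n=2\pi\int_0^1(1-\tau)\int_0^N\!\!\int_{B_{n,\tau,s}}(\varphi_n-c_s)^2\,dx\,ds\,d\tau,
$$
$$
B_{n,\tau,s}=\{(1-\tau)u_0+\tau u_n>\lambda_s+\tau\delta_nc_s\}.
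$$
Since $\langle u_0,\varphi_n\rangle=\int\rho_0\varphi_n$, it follows that
$$
H(f_n)-H(f_0)\ge J(u_n)-J(u_0)\ge\delta_n^2\big(\tfrac12-r_n\big). \tag{21}
$$

Fix $(\tau,s)$. We have $u_n\to u_0$ in $L^4$, $\lambda_s>0$ and $|\{u_0=\lambda_s\}|=0$. Hence $|B_{n,\tau,s}\,\triangle\, B_s|\to0$. As $(\varphi_n)$ is bounded in $L^4$ and converges in $L^2(B_s)$, the inner integral in $r_n$ tends to $\int_{B_s}(\varphi-c_s)^2$.

For domination, note that $(1-\tau)u_0+\tau u_n$ is generated by a nonnegative density of mass at most $M$. By (4), $|B_{n,\tau,s}|\le16\pi M^2/\lambda_s^2$. The inner integral is therefore at most $C/\lambda_s+CL^2$, which is integrable on $(0,N)$ by (8). Thus
$$
r_n\to\pi\int_0^N\!\!\int_{B_s}(\varphi-c_s)^2\,dx\,ds.
$$
As $L\to\infty$, this limit tends to $\frac12\mathcal Q(\varphi)\le\kappa/2$, by dominated convergence with majorant $\int_{B_s}\varphi^2$. For large $L$, (21) contradicts (20). This proves (19).

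### Step 2: the first inequality in (2)

For any potential $u$, apply (19) to $\tilde f_u$ and use (13) and the triangle inequality. With a smaller $c$,
$$
J(u)\ge H(f_0)+c\operatorname{dist}(u)^2.
$$
By (16), this also holds for $u=0$ if $c\le1/4$.

Let $f\prec h$ be as in Theorem 2. Since $\|u_f\|\le\|u_0\|+\operatorname{dist}(u_f)$ and $\eta\le1$, (7) and Young's inequality give
$$
\tfrac c2\operatorname{dist}(u_f)^2\le H(f)-H(f_0)+C_1\eta.
$$
Take $C\ge C_1+1$ in the definition of $\Gamma$. Then $\eta\le\Gamma$ and $\operatorname{dist}(u_f)^2\le2\Gamma/c$. Translate $f$ so that the distance is attained at $z=0$.

### Step 3: the second inequality in (2)

Expanding $H$ gives
$$
\int\varepsilon_0(f_0-f)=H(f)-H(f_0)+\tfrac12\|u_f-u_0\|^2. \tag{22}
$$
By Step 2, this is at most $C\Gamma$.

For $\theta>0$ let $\psi=\varepsilon_0-\theta\,\mathbf 1_{\{f<f_0\}}$. Pointwise,
$$
(\psi-\lambda_s)_+\le(\psi-\lambda_s)\mathbf 1_{\{\varepsilon_0>\lambda_s\}}+\theta\,\mathbf 1_{\{\lambda_s<\varepsilon_0\le\lambda_s+\theta\}}.
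$$
Lemma 5 with $\nu_s=\lambda_s$ therefore gives
$$
\int\psi f\le\int\psi f_0+\theta\,\omega(\theta)+\eta\,\|(\varepsilon_0)_+\|_3.
$$
Combining this with (22), we get
$$
\int(f_0-f)_+\le C\Gamma/\theta+\omega(\theta)\qquad\text{for every }\theta>0.
$$

Where $f_0>0$ we have $|v|^2\le2\|u_0\|_\infty$. Writing $|f-f_0|=(f-f_0)+2(f_0-f)_+$, we obtain
$$
\|f-f_0\|_{\mathcal E}\le\int(f-f_0)+2\big(K(f)-K(f_0)\big)+C\int(f_0-f)_+.
$$
Finally,
$$
K(f)-K(f_0)=H(f)-H(f_0)+\tfrac12\big(\|u_f\|^2-\|u_0\|^2\big)\le C(\Gamma+\sqrt\Gamma).
$$
This proves (2).

### Step 4: sharpness

The function $f_\nu(x,v)=f_0(\nu x,v/\nu)$ is equimeasurable with $f_0$. It satisfies $K(f_\nu)=\nu^2K(f_0)$ and $\|u_{f_\nu}\|^2=\nu\|u_0\|^2$. Hence both distances in (2) are at least $c|\nu-1|$, for $\nu$ near $1$ and every $z$. On the other hand, (16) gives
$$
H(f_\nu)-H(f_0)=(\nu-1)^2K(f_0).
$$
So the order $\sqrt\Gamma$ cannot be improved for either distance. Theorem 2 is proved. ∎

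### Proof of Theorem 1

Proposition 9 with $g=h^*$ gives a monotone state $f_0$. By Proposition 10, every monotone state equimeasurable with $h$ minimizes $H$ on $\{f\in\mathcal E:f\prec h\}$. If $f$ is any minimizer, then (2) holds with $\eta=\Gamma=0$ and $\int(f-f_0)\le0$. So $f$ is a translate of $f_0$. ∎

## 7. Proof of Theorem 3

**Stability.** Since $u_0$ is bounded, (22) applied to $h$ gives $H(h)-H(f_0)\le C\|h-f_0\|_{\mathcal E}$. Also $\eta\le\|h-f_0\|_{3/2}$. For an admissible solution, Theorem 2 therefore applies to each $f(t)$, with $\Gamma\le C\delta$ and $\int(f(t)-f_0)\le\delta$. Concavity gives $\Omega(C\delta)\le C\,\Omega(\delta)$ for $C\ge1$, and the estimate follows.

**Existence.** We use the averaging lemma of DiPerna and Lions [18]:

> If $\phi,G_0,G_1\in L^2(\mathbb R_t\times\mathbb R^2_x\times\mathbb R^2_v)$ and $(\partial_t+v\cdot\nabla_x)\phi=G_0+\operatorname{div}_vG_1$, then for each $\chi\in C_c^\infty(\mathbb R^2)$,
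> $$\Big\|\int\phi\,\chi(v)\,dv\Big\|_{H^{1/4}_{t,x}}\le C_\chi\big(\|\phi\|_2+\|G_0\|_2+\|G_1\|_2\big).$$

Replace $|x|^{-1}$ in (1) by the kernel $k_n$ from Lemma 4. Since $\nabla k_n$ is bounded and Lipschitz, the regularized equation has a global solution $f_n$ with datum $h$, transported by a measure-preserving flow [19]. Differentiation along this flow shows that $K(f_n)-\frac12D_n(\rho_n)$ is conserved, where $\rho_n=\rho_{f_n}$.

Since $k_n\le|x|^{-1}$, (3) gives $K(f_n(t))\le K(h)+CK(f_n(t))^{1/2}$. So $K(f_n(t))$ and $\|\rho_n(t)\|_2$ are bounded uniformly in $n$ and $t$. As $\hat k_n=2\pi e^{-|\xi|/n}/|\xi|$, the forces $\nabla k_n*\rho_n(t)$ are uniformly bounded in $L^2$. Testing the continuity equation with a cutoff gives the tightness bound
$$
\int_{|x|>2R}\rho_n(t)\le\int_{|x|>R}\rho_h+\frac{Ct}R. \tag{23}
$$

By the equation and the Arzelà–Ascoli theorem, a subsequence satisfies $f_n(t)\rightharpoonup f(t)$ in $L^2$ for every $t$. The limit is weakly continuous, with $f(0)=h$ and $f(t)\prec h$. The kinetic energy bound gives $\rho_n(t)\rightharpoonup\rho_{f(t)}$ in $L^2$. Hence the forces converge weakly to $\nabla u_f$ in $L^2_{{\rm loc}}(dt\,dx)$.

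Apply the averaging lemma to $f_n$ multiplied by smooth compactly supported cutoffs. It shows that $\int f_n\chi(v)\,dv$ converges strongly in $L^2_{\rm loc}((0,\infty)\times\mathbb R^2)$. We can therefore pass to the limit in the nonlinear term for test functions $\alpha(t,x)\chi(v)$, and by density for all test functions. So $f$ solves (1).

Finally, (23), Lemma 4 and (6) give $D_n(\rho_n(t))\to D(\rho_{f(t)})$ for every $t\ge0$. Since $K$ is weakly lower semicontinuous, $f(t)\in\mathcal E$ and $H(f(t))\le H(h)$. Thus $f$ is admissible. ∎
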